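\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\D}{\mathcal D}
\newcommand{\Fr}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Hom}{\operatorname{Hom}}
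\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator*{\colim}{colim}

\title[Generating hypotheses for compact Lie groups]{Equivariant generating hypotheses for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P91, Secondary 55P42, 55Q10}
\keywords{Equivariant generating hypothesis, compact Lie groups, ghosts, Segal conjecture}

\begin{document}

\begin{abstract}
We disprove Bohmann's equivariant generating hypothesis for every nontrivial compact Lie group $G$, and show that no detector family of bounded width can repair it. Given $d$ and $n$, we construct a self-map of a finite free $G$-spectrum whose $n$th power is nonzero and which is invisible to every finite $G$-spectrum with underlying homology in an interval of length $d$. The construction works at each prime that is the order of an element of $G$. It also gives nonfullness and non-equivalent finite $G$-spectra with the same homotopy modules. This extends the theorem of Ma--Shi--Xu--Zhang, which concerns finite groups and induced representation spheres. We also prove that the rational hypothesis fails for every infinite compact Lie group, as Bohmann suggested.

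The main tool is a natural operation that measures how far the action of a cyclic subgroup is from being coherently trivial. A power of an Euler class turns this operation into a ghost, and the Segal conjecture detects its iterates.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1965, Freyd proposed that spheres suffice to detect all maps between finite spectra~\cite{Freyd}.

\begin{conjecture}[Freyd's generating hypothesis]\label{conj:freyd}
The functor $\pi_*$ is faithful on the homotopy category of finite spectra.
\end{conjecture}

This is still unresolved. Bohmann stated an equivariant version for an arbitrary compact Lie group~\cite[Conjecture~1.2]{Bohmann}, and Ma--Shi--Xu--Zhang recently refuted it for all nontrivial finite groups~\cite{MSXZ}. We refute it for all nontrivial compact Lie groups. Our counterexamples also evade a much larger class of detectors, and in this respect they are new already for the group of order two.

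Let $G$ be a compact Lie group and let $\Sp^G$ be the $\infty$-category of genuine $G$-spectra. Subgroups are always closed. A \emph{finite} integral, $p$-local, or rational $G$-spectrum is a compact object of the corresponding category. We write $F(P,X)^G$ for the spectrum of $G$-maps and $[P,X]^G$ for its $\pi_0$. A map $f$ is a \emph{ghost} for a family of $G$-spectra if $[P,f]^G=0$ for each member $P$. The first statement below is Bohmann's. The other two are weaker, and were formulated for finite groups in~\cite{MSXZ}.

\begin{conjecture}[Equivariant generating hypotheses]\label{conj:equivariant}
A map between finite $G$-spectra is zero if it is a ghost for
\begin{enumerate}
\item the spectra $G/H_+\wedge S^k$, with $H\leq G$ and $k\in\Z$;
\item the spectra $G/H_+\wedge S^\alpha$, with $H\leq G$ and $\alpha\in RO(G)$;
\item the spectra $G_+\wedge_H S^\alpha$, with $H\leq G$ and $\alpha\in RO(H)$.
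\end{enumerate}
\end{conjecture}

Each family spans a full subcategory of the homotopy category. The \emph{homotopy module} of $X$ is the restriction of the functor $[-,X]^G$ to that subcategory.

For finite $G$, all three statements hold rationally by Greenlees--May~\cite[Appendix~A]{GM}. For nontrivial finite $G$, Ma--Shi--Xu--Zhang showed that all three fail integrally and at each prime dividing $|G|$. They also produced ghosts with long nonzero powers and proved that the homotopy-module functors are not full. In positive dimension, the only earlier result we know is Bohmann's rational counterexample to~(1) for the circle~\cite[Theorem~1.7]{Bohmann}. At the end of that paper she suggests that the hypothesis should fail, at least rationally, for every infinite compact Lie group. Our first theorem confirms this and settles the integral and $p$-local cases as well.

\begin{maintheorem}[Nonfaithfulness and nonfullness]\label{thm:A}
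Let $G$ be a compact Lie group and let $R$ be $\Z$, $\Z_{(p)}$, or $\Q$. Assume that $G$ is not a finite group of order invertible in $R$.
\begin{enumerate}
\item Each statement in Conjecture~\ref{conj:equivariant} fails for finite $R$-local $G$-spectra.
\item If $R\neq\Q$, none of the three homotopy-module functors is full on finite $R$-local $G$-spectra.
\end{enumerate}
\end{maintheorem}

In the excluded cases, the hypotheses are either true ($R=\Q$) or equivalent to the $R$-local form of Conjecture~\ref{conj:freyd}; see~\cite[Section~1]{MSXZ}. So part~(1) cannot be extended to any further pair $(G,R)$ without disproving Freyd's conjecture.

\medskip
\noindent\textbf{Convention.} Outside Theorem~\ref{thm:A} and the rational statements, $G$ is a compact Lie group containing an element of prime order $p$. If $\dim G>0$, every prime is allowed.
\medskip

One might hope to rescue the conjecture by adding detectors. Say that a finite integral or $p$-local $G$-spectrum has \emph{width at most $d$} if the mod $p$ homology of its underlying spectrum lies in degrees $[a,a+d]$ for some integer $a$. This places no bound on the number of cells or on their dimensions. If $L$ is an invertible $H$-spectrum, then the underlying spectrum of $L$ is a sphere, so $G_+\wedge_H L$ has width at most $\dim G$. Thus the three families above have bounded width. The width stays bounded if we adjoin finitely many finite $G$-spectra and their smash products with all the $G_+\wedge_HL$.

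By a \emph{finite $p$-torsion spectrum} we mean a finite spectrum whose identity is killed by a power of $p$. For such a spectrum $M$, let $\Fr_G(M)\subset\Sp^G$ be the thick subcategory generated by $M\wedge G_+$. Its objects are free, and are finite both integrally and $p$-locally.

\begin{maintheorem}[Ghosts for all detectors of bounded width]\label{thm:B}
Let $d\geq0$ and $n\geq1$, and let $M$ be a nonzero finite $p$-torsion spectrum. There are $X\in\Fr_G(M)$ and $f:X\to X$ such that $f^n\neq0$, while
\[
 F(P,f)^G:F(P,X)^G\longrightarrow F(P,X)^G
\]
is a null map of spectra for every finite integral or $p$-local $G$-spectrum $P$ of width at most $d$.
\end{maintheorem}

In particular, no finite set of finite $G$-spectra detects all maps between finite $G$-spectra, even after twisting by the whole Picard group. Since $M$ is arbitrary, there are counterexamples of arbitrarily high chromatic type.

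The ghost powers can also be given large additive order. For $G$ finite, $Q=S^0$, and $L$ a representation sphere, the next statement is the theorem on long ghost powers in~\cite{MSXZ}.

\begin{maintheorem}[Ghost powers of large order]\label{thm:C}
Let $m\geq0$ and $n\geq1$, and let $Q$ be a finite $G$-spectrum. There are $X\in\Fr_G(S/p^{m+1})$ and $f:X\to X$ such that
\[
 p^mf^n\neq0,\qquad F\bigl(Q\wedge(G_+\wedge_HL),f\bigr)^G=0
\]
for every $H\leq G$ and every invertible $H$-spectrum $L$. If $G$ is finite and $d$ is given, we can also arrange that $F(P,f)^G=0$ for every finite $P$ of width at most $d$.
\end{maintheorem}

Detectors of bounded width also fail to distinguish objects.

\begin{maintheorem}[Homotopy modules]\label{thm:D}
Let $d$ and $M$ be as in Theorem~\ref{thm:B}. There are non-equivalent $A,B\in\Fr_G(M)$ such that the functors $[-,A]^G$ and $[-,B]^G$ are naturally isomorphic on the homotopy category of all finite $G$-spectra of width at most $d$. This holds both integrally and $p$-locally.
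\end{maintheorem}

The rational counterexamples come from a separate and much shorter argument.

\begin{maintheorem}[Rational ghosts]\label{thm:E}
Let $\dim G>0$ and $d\geq0$. There is a nonzero map $f$ between finite free rational $G$-spectra such that $[P,f]^G=0$ for every finite rational $G$-spectrum $P$ whose underlying rational homology lies in an interval of length $d$.
\end{maintheorem}

We do not address fullness in the rational case, and we give no bound on the number of cells in our examples.

\subsection*{Constructions and detections}
We take from Ma--Xu~\cite{MX} and Ma--Shi--Xu--Zhang~\cite{MSXZ} the idea of producing ghosts from a natural transformation that vanishes on the detectors. The transformation used in~\cite[Proposition~5.2]{MSXZ} is $\Psi=(p-[C_p/e])(1-g)$, where $g$ generates $C_p$, and it is carried to other finite groups by induction. This gives nothing for connected $G$. Indeed, $C_p$ then lies in a torus, where $g$ is joined to the identity by a path of central elements, so induction sends $1-g$ to zero. We therefore need a different operation, whose iterates are nonzero on spectra restricted from $G$.

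\medskip
\noindent\textbf{(1) A coherent version of $1-g$.}
Let $C\leq G$ be a nontrivial cyclic $p$-group. Since $C$ is abelian, it acts on a $C$-spectrum $Y$ through $C$-maps. Taking the limit of this action over the $r$-skeleton of $BC$ gives a cofiber sequence
\[
 L_rY\longrightarrow Y\xrightarrow{\ \theta\ }\Theta_rY.
\]
For $r=1$, the map $\theta$ is $1-g$. For every $r$, it vanishes on geometric fixed points. A connectivity argument then shows that its product $\xi=a_\omega^c\theta$ with a sufficiently high power of an Euler class vanishes on all detectors of a given width.

\medskip
\noindent\textbf{(2) Nonvanishing on free spectra.}
For $r=\infty$, the $n$th iterate of $\theta$ on a finite free $C$-spectrum is a map of homotopy fixed points for the group $C^n$. The Segal conjecture converts these to genuine fixed points. The nontrivial subgroups contribute only two or more degrees above the bottom, so we can compute the map on the bottom homotopy group. The answer is independent of $n$.

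\medskip
\noindent\textbf{(3) Inverting the Euler class.}
Choose a surjection $V\to C$ from a finite $p$-group that kills the center of $V$. A Tate construction for $V$ gives an exact functor that commutes with $\theta$ and inverts $a_\omega$. Its value on $(M\wedge G_+)^{hV}$ has a nonzero finite free $C$-spectrum as a retract. By~(2), the iterates of $\xi$ are then nonzero, whatever the exponent $c$. This step and the subsequent passage to a finite stage are modeled on~\cite[Section~6]{MSXZ}, where the May--Snaith--Zelewski form of the Segal conjecture~\cite{MSZ} detects the powers of $\Psi$.

\medskip
\noindent\textbf{(4) Comparisons.}
Table~\ref{table:comparison} sets our counterexamples beside the earlier ones.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\hline
 & Groups & Coefficients & Detectors\\
\hline
Bohmann~\cite{Bohmann} & $S^1$ & $\Q$ & $G/H_+\wedge S^k$\\
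Ma--Shi--Xu--Zhang~\cite{MSXZ} & nontrivial finite & $\Z$, $\Z_{(p)}$ & $G_+\wedge_HS^\alpha$\\
Theorem~\ref{thm:B} & nontrivial compact Lie & $\Z$, $\Z_{(p)}$ & all of width $\leq d$\\
Theorem~\ref{thm:E} & infinite compact Lie & $\Q$ & all of rational width $\leq d$\\
\hline
\end{tabular}
\medskip
\caption{Counterexamples to equivariant generating hypotheses.}
\label{table:comparison}
\end{table}

\subsection*{Organization}
Section~\ref{sec:free} collects the standard results that we use. Section~\ref{sec:operation} defines $\xi$ and proves that it is a ghost, and Section~\ref{sec:long} detects its iterates. Section~\ref{sec:coinduction} passes from $C$ to $G$ and proves Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:rational} proves Theorem~\ref{thm:E}. Section~\ref{sec:modules} deduces Theorems~\ref{thm:D} and~\ref{thm:A}.

\section{Free spectra and strong ghosts}\label{sec:free}

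In this section, we move the problem to the Borel category and state the results that we quote.

\subsection{Free and cofree spectra}
For an $\infty$-category $\D$, put $\D^{BG}=\Fun(BG,\D)$. The forgetful functor $U:\Sp^G\to\Sp^{BG}$ has a fully faithful right adjoint $\beta$. A $G$-spectrum $X$ is \emph{cofree} if $X\to\beta UX$ is an equivalence. In that case
\begin{equation}\label{eq:cofree}
 F(P,X)^G\simeq F(UP,UX)^{hG}
\end{equation}
for every $P$. We write $[-,-]^{hG}$ for homotopy classes in $\Sp^{BG}$ and $D$ for Spanier--Whitehead duality. We often omit $U$.

The Wirthm\"uller equivalence $G_+\simeq\Sigma^{\dim G}D(G_+)$ shows that every object of $\Fr_G(M)$ is cofree. We may therefore identify $\Fr_G(M)$ with the thick subcategory of $\Sp^{BG}$ generated by $M\wedge G_+$, and compute all maps into its objects by~\eqref{eq:cofree}. A thick subcategory argument shows that these objects have finite underlying homotopy groups in each degree, and then that $[X,Y]^G$ is finite for $X,Y\in\Fr_G(M)$. The objects are $p$-local, so a detector $P$ may always be replaced by $P_{(p)}$.

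A compact smooth manifold with a smooth action of a compact Lie group is a finite equivariant CW complex~\cite{Illman}. Hence restriction to a subgroup preserves finite spectra. For a finite subgroup $C\leq G$, the restriction $\Res:\Sp^{BG}\to\Sp^{BC}$ has a right adjoint $\Coind$, and
\begin{equation}\label{eq:preserve}
 \Res\Fr_G(M)\subset\Fr_C(M),\qquad \Coind\Fr_C(M)\subset\Fr_G(M).
\end{equation}
The first inclusion holds because $G$ is a finite free $C$-complex. The second holds because $\Coind$ takes $M\wedge C_+\simeq F(C_+,M)$ to $F(G_+,M)$.

Now let $\Gamma$ be a finite group. We write $\Phi^H$ for geometric fixed points, $W_\Gamma H$ for the Weyl group, and $\PP_\Gamma$ for the family of proper subgroups. Thus $\Phi^\Gamma A=(\widetilde E\PP_\Gamma\wedge A)^\Gamma$. A spectrum is \emph{$k$-connective} if its homotopy vanishes below degree $k$. We use three facts.

\begin{enumerate}
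\item[(S1)] \emph{The Segal conjecture}~\cite{Carlsson,MayMcClure}. If $\Gamma$ is a $p$-group, the $\Gamma$-spectrum $S/p$ is cofree. Cofree spectra form a thick subcategory closed under smashing with finite $\Gamma$-spectra. Hence every finite $\Gamma$-spectrum whose identity is killed by a power of $p$ is cofree.
\item[(S2)] \emph{The tom Dieck splitting}~\cite[Section~V.11]{LMS}. There is an equivalence of functors of the pointed $\Gamma$-space $T$,
\[
 (\Sigma^\infty_\Gamma T)^\Gamma\simeq\bigvee_{(H)}\Sigma^\infty(T^H)_{hW_\Gamma H},
\]
where $(H)$ runs over the conjugacy classes of subgroups.
\item[(S3)] \emph{Isotropy separation}~\cite[Chapters~II and~V]{LMS}. For a $\Gamma$-spectrum $A$, the spectrum $A^\Gamma$ has a finite filtration with quotients $(\Phi^HA)_{hW_\Gamma H}$. In particular, if every $\Phi^HA$ is $k$-connective, then so is $A^\Gamma$.
\end{enumerate}

\subsection{Strong ghosts}
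Let $P\in\Sp^{BG}$. A map $f:X\to Y$ in $\Sp^{BG}$ is a \emph{strong $P$-ghost} if $F(P,f)^{hG}$ is null. By adjunction and the Yoneda lemma, this is equivalent to asking that $fu=0$ for every spectrum $Z$ with trivial action and every map $u:P\wedge Z\to X$. For fixed $f$, the class of such $P$ is closed under suspensions, desuspensions, and wedges. We need the following form of the ghost lemma; compare~\cite{Christensen}.

\begin{lemma}\label{lem:ghost}
Suppose that $P$ has a finite filtration with quotients $P_1,\dots,P_k$, and that $f:X\to X$ is a strong $P_i$-ghost for each $i$. Then $f^k$ is a strong $P$-ghost.
\end{lemma}
\begin{proof}
Let $P'\to P\to P_k$ be the last step of the filtration, and let $u:P\wedge Z\to X$. By induction, $f^{k-1}u$ vanishes on $P'\wedge Z$. It therefore factors through $P_k\wedge Z$, and one more application of $f$ kills it.
\end{proof}

\section{A coherent ghost operation}\label{sec:operation}

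In this section, $C$ is a nontrivial cyclic $p$-group. We construct a natural strong ghost on Borel $C$-spectra.

\subsection{The operation}
The space $BC$ is a topological abelian group, which we write additively. Up to homotopy, it has a CW structure with one cell in each dimension and with $0$ as the vertex. Let $B_r\to BC$ be the $r$-skeleton, and put $B_\infty=BC$.

\begin{definition}\label{def:theta}
Let $\D$ be a stable $\infty$-category, let $Y\in\D^{BC}$, and let $1\leq r<\infty$. The translates $Y(-+t)$, for $t\in BC$, form a diagram $BC\to\D^{BC}$. Set
\[
 L_rY=\lim_{t\in B_r}Y(-+t).
\]
Evaluation at $t=0$ gives the first map of a natural cofiber sequence
\[
 L_rY\longrightarrow Y\xrightarrow{\ \theta_Y\ }\Theta_rY
\]
in $\D^{BC}$. When $\D=\Sp$, we also allow $r=\infty$.
\end{definition}

\begin{lemma}\label{lem:formal}
Let $r$ be finite.
\begin{enumerate}
\item The functor $\Theta_r$ and the map $\theta$ commute with the functor $\D^{BC}\to(\D')^{BC}$ induced by any exact functor $\D\to\D'$.
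\item If $Y$ is a constant diagram, then $\theta_Y=0$.
\item The object $\Theta_rY$ has a finite filtration with quotients $\Sigma^{1-j}Y$, for $1\leq j\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Exact functors preserve finite limits, which gives~(1). If $Y$ is constant, so is its diagram of translates. The diagonal $Y\to L_rY$ is then a section of evaluation, which gives~(2). For~(3), put $L_0Y=Y$. Since $B_j$ is obtained from $B_{j-1}$ by attaching one $j$-cell, the fiber of $L_jY\to L_{j-1}Y$ is $\Sigma^{-j}Y$.
\end{proof}

Let $\omega$ be a complex character of $C$ whose kernel has index $p$. It is nontrivial, and it restricts trivially to every proper subgroup. Let $a_\omega:S^0\to S^\omega$ be its Euler class. For finite $r$ and $c\geq0$, define
\begin{equation}\label{eq:xi}
 \xi_Y:Y\xrightarrow{\ \theta_Y\ }\Theta_rY\xrightarrow{\ a_\omega^c\ }S^{c\omega}\wedge\Theta_rY=:\Xi Y
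 \qquad(Y\in\Sp^{BC}).
\end{equation}
The functor $\Xi$ preserves limits. It also preserves $\Fr_C(M)$, by Lemma~\ref{lem:formal}(3) and the equivalence $S^\omega\wedge C_+\simeq\Sigma^2C_+$. We write
\[
 \theta_Y^{(n)}:Y\longrightarrow\Theta_r^nY,\qquad \xi_Y^{(n)}:Y\longrightarrow\Xi^nY
\]
for the $n$-fold iterates, so that $\xi^{(n)}_Y=\xi_{\Xi^{n-1}Y}\circ\dots\circ\xi_Y$.

\subsection{Vanishing on detectors}
Call a finite $p$-local genuine $C$-spectrum $P$ \emph{$d$-narrow} if $\Phi^HP$ has width at most $d$ for every proper subgroup $H<C$. For $C=C_p$, this says exactly that $P$ has width at most $d$.

\begin{proposition}\label{prop:ghost}
Suppose that $2c\geq d+r$. Then $\xi_Y$ is a strong $P$-ghost for every $Y\in\Sp^{BC}$ and every $d$-narrow $P$.
\end{proposition}

To prove this, we first lift the diagram of translates to genuine spectra.

\begin{lemma}\label{lem:lift}
There is a functor $\Sp^C\to(\Sp^C)^{BC}$, $P\mapsto\widetilde P$, with the following properties.
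\begin{enumerate}
\item The value $\widetilde P(0)$ is $P$.
\item The diagram $U\widetilde P$ is $t\mapsto(UP)(-+t)$.
\item The diagram $\Phi^C\widetilde P\in\Sp^{BC}$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the universal property of $\Sp^C$~\cite[Appendix~C]{GepnerMeier}. For a presentably symmetric monoidal target, restriction along $\Sigma^\infty_C$ identifies the colimit-preserving symmetric monoidal functors out of $\Sp^C$ with the colimit-preserving symmetric monoidal functors out of pointed $C$-spaces that invert representation spheres.

Since $C$ is abelian, it acts on a pointed $C$-space $T$ through $C$-maps. This makes $\Sigma_C^\infty T$ an object of $(\Sp^C)^{BC}$. The resulting functor of $T$ is symmetric monoidal. It preserves colimits and inverts representation spheres, since both conditions can be checked at $0\in BC$. It therefore extends to $\Sp^C$.

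Each of (1)--(3) compares two colimit-preserving symmetric monoidal functors, so it suffices to compare them on pointed $C$-spaces. There (1) and~(2) hold by construction, and (3) holds because $C$ acts trivially on $T^C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ghost}]
Apply Definition~\ref{def:theta} to $\widetilde P$, with $\D=\Sp^C$, and evaluate at $0$. We obtain a map of genuine $p$-local $C$-spectra
\[
 \theta':P\longrightarrow P':=(\Theta_r\widetilde P)(0).
\]
Lemmas~\ref{lem:formal} and~\ref{lem:lift} give $U\theta'=\theta_{UP}$ and $\Phi^C\theta'=0$. They also show that $P'$ has a filtration with quotients $\Sigma^{1-j}P$, for $1\leq j\leq r$.

Put $A=DP\wedge P'$, where the dual is taken $p$-locally, and regard $\theta'$ as an element of $\pi_0^CA$. Its image in $\pi_0\Phi^CA=[\Phi^CP,\Phi^CP']$ is zero, so it lifts to $\pi_0^C(E\PP_{C+}\wedge A)$. Consequently $a_\omega^c\theta'$ lifts to $\pi_0^CA'$, where
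\[
 A'=E\PP_{C+}\wedge S^{c\omega}\wedge A.
\]
We have $\Phi^CA'=0$. For a proper subgroup $H$,
\[
 \Phi^HA'\simeq\Sigma^{2c}D(\Phi^HP)\wedge\Phi^HP'.
\]
Suppose that the homology of $\Phi^HP$ lies in degrees $[a,a+d]$. Then $D(\Phi^HP)$ is $(-a-d)$-connective and $\Phi^HP'$ is $(a+1-r)$-connective. So $\Phi^HA'$ is $(2c-d-r+1)$-connective, and in particular $1$-connective. By~(S3), $\pi_0^CA'=0$. Hence $a_\omega^c\theta'=0$, and therefore $\xi_P=0$ in $\Sp^{BC}$.

For any spectrum $Z$, Lemma~\ref{lem:formal}(1) gives $\xi_{P\wedge Z}\simeq\xi_P\wedge Z=0$. For any $u:P\wedge Z\to Y$, naturality now gives $\xi_Yu=(\Xi u)\,\xi_{P\wedge Z}=0$.
\end{proof}

\section{Arbitrarily long ghosts}\label{sec:long}

In this section, we show that the iterates of $\xi$ are nonzero on suitable spectra restricted from $G$.

Fix a nontrivial cyclic $p$-subgroup $C\leq G$ and a nonzero finite $p$-torsion spectrum $M$. Let $b$ be the least integer with $\pi_bM\neq0$, and let $N=\sum_{g\in C}g\in\Z[C]$. The centralizer $Z_G(C)$ is a finite free $C$-complex under left translation. Put
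\begin{equation}\label{eq:W}
 W=M\wedge Z_G(C)_+\in\Fr_C(M),\qquad \Pi(C,M)=\pi_bW/N\pi_bW,
\end{equation}
where $\pi_b$ denotes underlying homotopy. The spectrum $W$ is $b$-connective, and $\pi_bW=\pi_bM\otimes\Z[\pi_0Z_G(C)]$. The augmentation therefore gives a surjection
\begin{equation}\label{eq:augmentation}
 \Pi(C,M)\longrightarrow\pi_bM\otimes\Z/|C|\neq0.
\end{equation}

\begin{theorem}\label{thm:long}
Let $m\geq0$ satisfy $p^m\Pi(C,M)\neq0$, and let $n\geq1$. There is a finite $r$ with the following property. For every $c\geq0$, there is $Y\in\Fr_G(M)$ such that the operation~\eqref{eq:xi} satisfies
\[
 p^m\xi^{(n)}_{\Res Y}\neq0.
\]
\end{theorem}

The integer $r$ is chosen before $c$, so we will be free to impose the inequality of Proposition~\ref{prop:ghost}. The theorem follows from Propositions~\ref{prop:bottom} and~\ref{prop:tate}, and is proved in Section~\ref{subsec:finite}.

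\subsection{Nonvanishing on free spectra}

\begin{proposition}\label{prop:bottom}
Let $n\geq1$. For all sufficiently large $r$, the kernel of
\[
 \pi_b\theta^{(n)}_W:\pi_bW\longrightarrow\pi_b\Theta_r^nW
\]
is $N\pi_bW$.
\end{proposition}
\begin{proof}
We first treat $r=\infty$. Let $J$ be the genuine $C$-spectrum defined by the cofiber sequence
\[
 S^0\longrightarrow D(C_+)\longrightarrow J,
\]
where the first map is dual to the collapse. Its underlying spectrum is a wedge of $0$-spheres, with $\pi_0J=\Z[C]/(N)$. For $1\neq H\leq C$, we have $\Phi^HJ\simeq S^1$.

For $Y\in\Sp^{BC}$, let $C\times C$ act on $Y$ through multiplication. Then $L_\infty Y$ is the spectrum of homotopy fixed points of the second factor, with the residual action of the first. Evaluation at $0$ is the map $Y^{hC}\to(D(C_+)\wedge Y)^{hC}\simeq Y$. Hence $\theta_Y$ is
\[
 (D(C_+)\wedge Y)^{hC}\longrightarrow(J\wedge Y)^{hC},
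\]
where the residual copy of $C$ acts on $Y$ alone.

We iterate this description. Put $\Gamma=C^n$, let $s:\Gamma\to C$ be multiplication, and form the genuine $\Gamma$-spectra
\[
 A_0=D(\Gamma_+)\wedge s^*W,\qquad
 A=\pr_1^*J\wedge\dots\wedge\pr_n^*J\wedge s^*W.
\]
The underlying map of $\theta_W^{(n)}$ is the map $A_0^{h\Gamma}\to A^{h\Gamma}$ induced by the $n$ maps $D(C_+)\to J$. Both $A_0$ and $A$ are finite and killed by a power of $p$. By~(S1), we may replace their homotopy fixed points by genuine fixed points.

Let $1\neq H\leq\Gamma$. Then
\[
 \Phi^HA\simeq\Phi^{\pr_1H}J\wedge\dots\wedge\Phi^{\pr_nH}J\wedge\Phi^{s(H)}W.
\]
This is zero unless $s(H)=1$, because $W$ is free. A nontrivial element of $\ker s$ has at least two nontrivial coordinates. So if $s(H)=1$, at least two of the first $n$ factors are $S^1$, and the others are $0$-connective. In every case $\Phi^HA$ is $(b+2)$-connective. By~(S3), the last term in the cofiber sequence
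\[
 A_{h\Gamma}\longrightarrow A^\Gamma\longrightarrow(\widetilde E\Gamma\wedge A)^\Gamma
\]
is $(b+2)$-connective. The first map is thus an isomorphism on $\pi_b$. The corresponding map for $A_0$ is an equivalence, since $A_0$ is free.

The underlying spectra of $A_0$ and $A$ are $b$-connective. It follows that $\pi_b\theta_W^{(n)}$ is the map of coinvariants
\[
 \bigl(\Z[\Gamma]\otimes\pi_bW\bigr)_\Gamma\longrightarrow
 \bigl(\Z[\Gamma]/(N_1,\dots,N_n)\otimes\pi_bW\bigr)_\Gamma,
\]
where $N_i$ is the norm element of the $i$th factor of $\Gamma$. Each $N_i$ acts on $\pi_bW$ through $s$, and hence acts as $N$. The displayed map is therefore the projection $\pi_bW\to\pi_bW/N\pi_bW$. This proves the claim for $r=\infty$.

The functors $\Theta_r$ form a tower under the identity functor, with limit $\Theta_\infty$. Each of them preserves limits, so $\Theta_\infty^nW\simeq\lim_r\Theta_r^nW$. The terms have finite homotopy groups by Lemma~\ref{lem:formal}(3), and so $\pi_b\Theta_\infty^nW=\lim_r\pi_b\Theta_r^nW$. The kernels for finite $r$ thus form a decreasing sequence of subgroups of the finite group $\pi_bW$, with intersection $N\pi_bW$. They are eventually equal to it.
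\end{proof}

\subsection{Inverting the Euler class}
Let $V=C_p\wr C$ be the regular wreath product, and let $x:V\to C$ be the projection. An element with nontrivial image in $C$ acts nontrivially on the abelian base group by conjugation. Hence $V$ is a finite $p$-group, $x$ is surjective, and
\begin{equation}\label{eq:center}
 x(Z(V))=1,
\end{equation}
where $Z(V)$ is the center. Let $G\times V$ act on $G$ by $(g,v)\cdot h=gh\,x(v)^{-1}$, and put
\[
 Y_\infty=(M\wedge G_+)^{hV}\in\Sp^{BG}.
\]

Let $\mu:C\times V\to C$ be the homomorphism $(g,v)\mapsto g\,x(v)$. Define an exact functor
\[
 \tau:\Sp^{BC}\xrightarrow{\ \mu^*\ }(\Sp^{BV})^{BC}
 \xrightarrow{\ \beta\ }(\Sp^V)^{BC}\xrightarrow{\ \Phi^V\ }\Sp^{BC}.
\]

\begin{proposition}\label{prop:tate}
\leavevmode
\begin{enumerate}
\item Let $r$ be finite, let $c\geq0$ and $n\geq1$, and let $Y\in\Sp^{BC}$. There is an equivalence $\tau\Xi^nY\simeq\Theta_r^n\tau Y$ under which $\tau(\xi_Y^{(n)})=\theta^{(n)}_{\tau Y}$.
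\item The spectrum $W$ is a retract of $\tau\Res Y_\infty$ in $\Sp^{BC}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The map $B\mu:BC\times BV\to BC$ commutes with translation by $BC$. Hence $\mu^*$ commutes with $\Theta_r$ and $\theta$, where on the target we take $\D=\Sp^{BV}$. The exact functor $\Phi^V\beta$ commutes with them by Lemma~\ref{lem:formal}(1). So $\tau\Theta_r\simeq\Theta_r\tau$, compatibly with $\theta$.

Next, $\tau$ inverts $a_\omega^c:Y'\to S^{c\omega}\wedge Y'$ for every $Y'$. We can check this on underlying spectra. The functor $\beta$ commutes with smashing with dualizable objects, so the underlying map is the smash product of $\Phi^V\beta x^*Y'$ with
\[
 \Phi^V(S^0\longrightarrow S^{c\,x^*\omega}).
\]
This is an equivalence, because $x^*\omega$ is a nontrivial character of $V$. We obtain a natural equivalence $\tau\Xi\simeq\Theta_r\tau$ carrying $\tau\xi$ to $\theta\tau$. Iterating it proves~(1).

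(2) Let $C\times V\times V$ act on $G$ by
\[
 (g,v,v')\cdot h=g\,x(v)\,h\,x(v')^{-1}.
\]
Regard $A=M\wedge\Sigma^\infty_{V\times V}G_+$ as a genuine $(V\times V)$-spectrum with an action of $C$. By definition, $\mu^*\Res Y_\infty=A^{h(1\times V)}$. The spectrum $A$ is cofree by~(S1). Its $(1\times V)$-fixed points are therefore a cofree $V$-spectrum, and
\[
 \beta\mu^*\Res Y_\infty\simeq A^{1\times V}
\]
in $(\Sp^V)^{BC}$. The projection formula for $\pr_1^*$ and its right adjoint $(-)^{1\times V}$ now gives
\[
 \tau\Res Y_\infty\simeq\bigl(\widetilde E\PP_V\wedge A^{1\times V}\bigr)^V
 \simeq M\wedge\bigl(\Sigma^\infty_{V\times V}T\bigr)^{V\times V},
 \qquad T=\pr_1^*\widetilde E\PP_V\wedge G_+.
\]
The group $C$ acts on $T$ through pointed $(V\times V)$-maps. Since the splitting~(S2) is functorial, it is a splitting in $\Sp^{BC}$.

Consider the summand belonging to the diagonal $\Delta\leq V\times V$. Since $\pr_1\Delta=V$ and $x$ is surjective,
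\[
 T^\Delta=S^0\wedge(G^\Delta)_+=Z_G(C)_+.
\]
The normalizer of $\Delta$ is $\Delta\cdot(1\times Z(V))$, so the Weyl group is $Z(V)$. It acts trivially on $T^\Delta$ by~\eqref{eq:center}. The summand is therefore
\[
 M\wedge Z_G(C)_+\wedge BZ(V)_+=W\wedge BZ(V)_+,
\]
with $C$ acting on $W$ alone. It has $W$ as a retract.
\end{proof}

\subsection{Finite stages}\label{subsec:finite}
It remains to replace $Y_\infty$ by an object of $\Fr_G(M)$.

\begin{lemma}\label{lem:limit}
Let $\{Z_k\}$ be a tower in $\Sp^{BC}$ whose terms have finite underlying homotopy groups in each degree. For every $Y\in\Sp^{BC}$, the map
\[
 [Y,\lim_kZ_k]^{hC}\longrightarrow\lim_k\,[Y,Z_k]^{hC}
\]
is an isomorphism.
\end{lemma}
\begin{proof}
Let $I$ denote Brown--Comenetz duality~\cite{BrownComenetz}. For $Z\in\Sp^{BC}$, we have
\[
 [Y,IZ]^{hC}\cong\Hom\bigl(\pi_0((Y\wedge Z)_{hC}),\Q/\Z\bigr).
\]
The right side takes sequential colimits in $Z$ to limits of groups. By finiteness, the natural maps $Z_k\to IIZ_k$ are equivalences. Thus $\lim_kZ_k\simeq I(\colim_kIZ_k)$, and the claim follows.
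\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose a finite $r$ as in Proposition~\ref{prop:bottom}. Since $p^m\Pi(C,M)\neq0$, we have $p^m\theta_W^{(n)}\neq0$. By naturality and Proposition~\ref{prop:tate}(2), the map $p^m\theta^{(n)}$ is also nonzero on $\tau\Res Y_\infty$. Fix $c\geq0$. Proposition~\ref{prop:tate}(1) gives
\[
 p^m\xi^{(n)}_{\Res Y_\infty}\neq0.
\]

Choose a CW structure on $BV$ with finite skeleta. Let $Y_k\in\Sp^{BG}$ be the limit of the $V$-action on $M\wedge G_+$ over the $k$-skeleton. Then $Y_k\in\Fr_G(M)$ and $Y_\infty\simeq\lim_kY_k$. Since $\Res$ and $\Xi$ preserve limits,
\[
 \Xi^n\Res Y_\infty\simeq\lim_k\Xi^n\Res Y_k.
\]
The terms on the right lie in $\Fr_C(M)$, so Lemma~\ref{lem:limit} applies. For some $k$, the composite
\[
 \Res Y_\infty\xrightarrow{\ p^m\xi^{(n)}\ }\Xi^n\Res Y_\infty\longrightarrow\Xi^n\Res Y_k
\]
is therefore nonzero. By naturality it factors through $p^m\xi^{(n)}_{\Res Y_k}$. We take $Y=Y_k$.
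\end{proof}

\section{Coinduction to all compact Lie groups}\label{sec:coinduction}

In this section, we prove Theorems~\ref{thm:B} and~\ref{thm:C}. Coinduction from $C$ need not be faithful when $\dim G>0$. It is, however, injective on maps whose source is restricted from $G$, and Theorem~\ref{thm:long} supplies maps of this kind.

\begin{proposition}\label{prop:coinduction}
Let $C$, $M$, and $m$ be as in Theorem~\ref{thm:long}, and let $d\geq0$ and $n\geq1$. There are $X_0\in\Fr_C(M)$ and $f_0:X_0\to X_0$ such that
\begin{enumerate}
\item $f_0$ is a strong $P$-ghost for every $d$-narrow $C$-spectrum $P$;
\item $p^m(\Coind f_0)^n\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $r$ from Theorem~\ref{thm:long}, choose $c$ with $2c\geq d+r$, and then take $Y$ from the same theorem. Put
\[
 X_0=\bigvee_{i=0}^n\Xi^i\Res Y.
\]
Let $f_0$ map the $i$th summand to the next one by $\xi$ when $i<n$, and let it be zero on the last summand. Proposition~\ref{prop:ghost} gives~(1).

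The map $f_0^n$ has $\xi^{(n)}_{\Res Y}$ as a component. The composite
\[
 Y\longrightarrow\Coind\Res Y\xrightarrow{\ p^m\Coind\xi^{(n)}\ }\Coind\Xi^n\Res Y
\]
is adjoint to $p^m\xi^{(n)}_{\Res Y}$, and so is nonzero. This gives~(2).
\end{proof}

The spectrum $\Coind X_0$ lies in $\Fr_G(M)$ by~\eqref{eq:preserve}. For every genuine $G$-spectrum $P$ and every $k\geq1$, equation~\eqref{eq:cofree} and adjunction give
\begin{equation}\label{eq:adjunction}
 F\bigl(P,(\Coind f_0)^k\bigr)^G\simeq F(\Res P,f_0^k)^{hC}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $C\leq G$ have order $p$. By~\eqref{eq:augmentation}, Proposition~\ref{prop:coinduction} applies with $m=0$. Put $X=\Coind X_0$ and $f=\Coind f_0$, so that $f^n\neq0$. If $P$ is finite of width at most $d$, then $\Res P_{(p)}$ is $d$-narrow. Hence $F(P,f)^G=0$ by~\eqref{eq:adjunction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
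Put $M=S/p^{m+1}$, so that $b=0$. We first choose $C$ with $p^m\Pi(C,M)\neq0$. If $\dim G>0$, let $C$ be the subgroup of order $p^{m+1}$ in a circle in $G$, and use~\eqref{eq:augmentation}. If $G$ is finite, let $C$ have order $p$. Then $\pi_0W$ is a nonzero free $(\Z/p^{m+1})[C]$-module, so $\Pi(C,M)$ is a nonzero free $\Z/p^{m+1}$-module.

Localize all detectors at $p$. Choose $d'$ such that $\Phi^KQ$ has width at most $d'$ for every $K\leq C$. If $d$ is given, take $d'\geq d$. Put $\ell=\dim G+1$, and apply Proposition~\ref{prop:coinduction} with $d'$ and $n\ell$ in place of $d$ and $n$. Set
\[
 X=\Coind X_0,\qquad f=(\Coind f_0)^\ell.
\]
Then $p^mf^n\neq0$. When $G$ is finite, $C$ has order $p$, and the last assertion of the theorem follows as in the preceding proof.

Now let $H\leq G$ and let $L$ be an invertible $H$-spectrum. Under left and right translation, $G$ is a finite $(C\times H)$-CW complex with cells in dimensions $0\leq j<\ell$. Since $H$ acts freely, each isotropy group is the graph of a homomorphism $\rho:C'\to H$ with $C'\leq C$. The skeleta therefore give a filtration of the Borel $C$-spectrum $\Res(Q\wedge(G_+\wedge_HL))$ with $\ell$ quotients. Each quotient is a finite wedge of spectra of the form
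\[
 P=\Sigma^j\Res Q\wedge(C_+\wedge_{C'}\rho^*L).
\]

Each such $P$ is a finite genuine $C$-spectrum, and we claim that it is $d'$-narrow. Let $K\leq C$. If $K\not\leq C'$, then $\Phi^KP=0$. Otherwise, as $C$ is abelian, $\Phi^KP$ is a wedge of $[C:C']$ copies of $\Sigma^j\Phi^KQ\wedge\Phi^K\rho^*L$. The last factor is invertible, and hence is a sphere. This proves the claim. By Lemma~\ref{lem:ghost}, $f_0^\ell$ is a strong ghost for $\Res(Q\wedge(G_+\wedge_HL))$. Equation~\eqref{eq:adjunction} completes the proof.
\end{proof}

\begin{remark}
Take $d\geq\dim G$ in Theorem~\ref{thm:B}, and replace $n$ by $nk$. By Lemma~\ref{lem:ghost}, $f^k$ is also a strong ghost for every $G$-spectrum built from at most $k$ cells $G_+\wedge_HS^\alpha$, in arbitrary dimensions, and its $n$th power is nonzero. So detectors with a bounded number of cells do not suffice either, although their widths need not be bounded.
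\end{remark}

\section{A rational ghost}\label{sec:rational}

In this section, $\dim G>0$ and all spectra are rational. The ghost comes from a characteristic class of high degree.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Restrict a faithful complex representation of $G$ to a circle subgroup, and let $i\geq1$ be the number of nonzero weights, counted with multiplicity. The $i$th Chern class restricts to a nonzero element of the polynomial ring $H^*(BS^1;\Q)$, and so is not nilpotent. We can therefore choose
\[
 0\neq z\in H^k(BG;\Q),\qquad k>d.
\]
Let $E$ be a $k$-connected finite free $G$-complex, for example a Stiefel manifold. Both $E_+$ and $D(E_+)$ lie in the thick subcategory generated by $G_+$. They are finite, free, and cofree, so we may work in the Borel category. There
\[
 [P,S^j]^{hG}=H^j(P_{hG};\Q).
\]
Define
\[
 f:E_+\longrightarrow S^0\xrightarrow{\ z\ }S^k\longrightarrow\Sigma^kD(E_+),
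\]
where the outer maps are the collapse and its suspended dual.

The adjoint $(E\times E)_+\to S^k$ of $f$ is the pullback of $z$ along $(E\times E)_{hG}\to BG$. The fiber of this map is $k$-connected, so the pullback is nonzero. Hence $f\neq0$.

Let the underlying homology of $P$ lie in degrees $[a,a+d]$. If $a>0$, then $P_{hG}$ is $1$-connective and $[P,S^0]^{hG}=0$. Since $f$ factors through $S^0$, we get $[P,f]^{hG}=0$.

Suppose that $a\leq0$, so that the homology of $P$ vanishes in degrees $\geq k$. In the Borel category, $E_+$ is compact and $S^k\simeq\Sigma^kEG_+$. The map $E_+\to S^k$ therefore factors through $\Sigma^kE'_+$ for some finite free $G$-complex $E'$. This spectrum is built from cells $\Sigma^{k+j}G_+$ with $j\geq0$, and the Wirthm\"uller equivalence gives
\[
 [P,\Sigma^{k+j}G_+]^{hG}\cong H^{k+j+\dim G}(P;\Q)=0.
\]
Thus $[P,\Sigma^kE'_+]^{hG}=0$, and again $[P,f]^{hG}=0$.
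\end{proof}

\section{Nonfullness and failure of classification}\label{sec:modules}

In this section, we deduce Theorems~\ref{thm:D} and~\ref{thm:A}. Given a ghost with nonzero square, the argument for Theorem~\ref{thm:D} is that of~\cite[Section~7]{MSXZ}, whose splitting step goes back to Pirashvili--Redondo~\cite{PR}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $f:X\to X$ from Theorem~\ref{thm:B} with $n=2$. Put
\[
 A=\cofib(f^2),\qquad B=X\vee\Sigma X.
\]
Let $h(Y)$ denote the restriction of $[-,Y]^G$ to the finite integral, or finite $p$-local, $G$-spectra of width at most $d$. Then $h(f)=0$ and $h(\Sigma f)=0$. Consider the triangles
\[
 X\xrightarrow{f}X\xrightarrow{j}\cofib(f)\xrightarrow{q}\Sigma X,
 \qquad
 X\xrightarrow{f^2}X\xrightarrow{i}A\xrightarrow{\delta}\Sigma X.
\]
The functor $h$ turns the last three terms of each into a short exact sequence. Choose $t:\cofib(f)\to A$ with $tj=if$ and $\delta t=q$. Since $h(t)h(j)=0$, there is $\sigma:h(\Sigma X)\to h(A)$ with $h(t)=\sigma h(q)$. As $h(q)$ is surjective, $\sigma$ is a section of $h(\delta)$. Hence
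\[
 h(A)\cong h(X)\oplus h(\Sigma X)\cong h(B).
\]

All mapping groups in $\Fr_G(M)$ are finite. The group $[X,A]^G$ is an extension of a subgroup of $[X,\Sigma X]^G$ by a quotient of $[X,X]^G$. The quotient is proper, because it kills $f^2\neq0$. Therefore
\[
 \bigl|[X,A]^G\bigr|<\bigl|[X,X]^G\bigr|\cdot\bigl|[X,\Sigma X]^G\bigr|=\bigl|[X,B]^G\bigr|,
\]
and $A\not\simeq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $d=\dim G$. Every detector in Conjecture~\ref{conj:equivariant} has underlying homology in an interval of length $d$, with any field coefficients. If $R=\Q$, the assumption says that $\dim G>0$, and Theorem~\ref{thm:E} proves~(1).

Otherwise, $G$ has an element of prime order $p$ with $p$ not invertible in $R$. Take $M=S/p$. The objects of $\Fr_G(M)$ are finite $R$-local $G$-spectra, so Theorem~\ref{thm:B} proves~(1).

For~(2), restrict the isomorphism of Theorem~\ref{thm:D} to any one of the three families. Suppose that it were induced by a map $A\to B$. Each family contains all $\Sigma^kG_+$, so this map would be an equivalence of underlying spectra. Since $A$ and $B$ are cofree, it would be an equivalence of $G$-spectra. This contradicts Theorem~\ref{thm:D}.
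\end{proof}

\begin{thebibliography}{MSXZ26}

\bibitem[Boh10]{Bohmann}
A.~M. Bohmann, \emph{The equivariant generating hypothesis}, Algebr. Geom. Topol. \textbf{10} (2010), 1003--1016; arXiv:0906.2740.

\bibitem[BC76]{BrownComenetz}
E.~H. Brown, Jr. and M.~Comenetz, \emph{Pontrjagin duality for generalized homology and cohomology theories}, Amer. J. Math. \textbf{98} (1976), 1--27.

\bibitem[Car84]{Carlsson}
G.~Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. (2) \textbf{120} (1984), 189--224.

\bibitem[Chr98]{Christensen}
J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[Fre66]{Freyd}
P.~Freyd, \emph{Stable homotopy}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem[GM23]{GepnerMeier}
D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, Compos. Math. \textbf{159} (2023), 2638--2693.

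\bibitem[GM95]{GM}
J.~P.~C. Greenlees and J.~P. May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. \textbf{113} (1995), no.~543.

\bibitem[Ill83]{Illman}
S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem[LMS86]{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MSXZ26]{MSXZ}
S.~Ma, X.~D. Shi, Z.~Xu, and S.~Zhang, \emph{Equivariant generating hypotheses for finite groups}, arXiv:2609.24390 (2026).

\bibitem[MX26]{MX}
S.~Ma and Z.~Xu, \emph{Generating hypotheses along the motivic deformation}, arXiv:2609.15253 (2026).

\bibitem[MM82]{MayMcClure}
J.~P. May and J.~E. McClure, \emph{A reduction of the Segal conjecture}, Current trends in algebraic topology, Part~2, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 209--222.

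\bibitem[MSZ89]{MSZ}
J.~P. May, V.~P. Snaith, and P.~Zelewski, \emph{A further generalization of the Segal conjecture}, Quart. J. Math. Oxford (2) \textbf{40} (1989), 457--473.

\bibitem[PR08]{PR}
T.~Pirashvili and M.~J. Redondo, \emph{Universal coefficient theorem in triangulated categories}, Algebr. Represent. Theory \textbf{11} (2008), 107--114.

\end{thebibliography}
\end{document}
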